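\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{para}{}{}{}{}{\bfseries}{.}{.5em}{\thmnumber{#2}\thmnote{. #3}}
\theoremstyle{para}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\fg}{\mathfrak{g}}
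\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\CL}{|\mathrm{CL}_{\bQ}(\X)|}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Pos}{pos}
\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title{Semiorthogonal decompositions for stacks\\ via optimal cocharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bu, P\u{a}durariu and Toda decompose the derived category of coherent sheaves
on a quasi-symmetric, quasi-smooth derived stack with a good moduli space
into Hall inductions of window subcategories.
We give a short proof of their theorem in its full generality.
To a coherent complex we attach a cocharacter along which its weights
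are furthest from the window.
The lowest weight part along this cocharacter lies in a window subcategory,
and removing its Hall induction improves the complex.
The proof uses neither the Borel--Weil--Bott theorem,
nor matrix factorizations, nor a reduction to the smooth case.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

\begin{para}
Let $\X$ be a quasi-smooth derived stack over $\bC$ which is quasi-symmetric
and has a good moduli space.
Typical examples are the stacks of semistable Higgs bundles
and of local systems on a curve, for any reductive group.
The main theorem of Bu, P\u{a}durariu and Toda \cite[Theorem~4.1.3]{BPT}
is a semiorthogonal decomposition
\[
  \Coh(\X)=\bigl\langle\, {\star}_\lambda\,\W_{\X_\lambda}(\delta_\lambda)
  \bigm| \lambda\in\CL \,\bigr\rangle .
\]
The $\X_\lambda$ are the components of the stack of maps $*/\Gm\to\X$,
the \emph{window subcategories} $\W_{\X_\lambda}(\delta_\lambda)$ are cut out
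by bounds on weights, and the \emph{Hall induction} $\star_\lambda$
generalizes parabolic induction.

This paper gives a short proof of that theorem,
with the same hypotheses and all of its conclusions.
It is restated below as Theorem~\ref{thm-main}.
The variants for matrix factorizations and for singular supports
are derived in \cite{BPT} from this theorem and its smooth case,
and we do not revisit those deductions.
\end{para}

\begin{para}
The proof in \cite{BPT}, which is the only earlier one we know of,
runs through a chain of cases.
It starts from a representation of a connected group, where it uses
the Borel--Weil--Bott theorem, a partition of the weight space into polytopes,
and results of \v{S}penko and Van den Bergh \cite{SVdB}.
Base change and descent of semiorthogonal decompositions then give, in turn,
disconnected groups, smooth affine quotients and smooth stacks.
From there the proof passes to graded matrix factorizations,
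to derived zero loci by the Koszul equivalence,
and to quasi-smooth stacks by a further descent.

We argue on $\X$ itself, and none of these intermediate decompositions occurs.
Besides the standard formalism of coherent sheaves
(base change, \'etale descent, Grothendieck duality),
the inputs are the \'etale slice theorem,
the description of graded and filtered points of a quotient stack,
and the Bia{\l}ynicki-Birula decomposition.
\end{para}

\subsection{Main ideas}

\begin{para}
For $E\in\Coh(\X)$ and a rational graded point $\mu$ of $\X$,
let $m_E(\mu)$ be the amount by which the lowest $\mu$-weight of $E$
falls below the window, and put
\[
  e_E(\mu)=2\,m_E(\mu)-|\mu|^2 .
\]
Write $\W_\lambda=\W_{\X_\lambda}(\delta_\lambda)$.
This category lies in a single $\lambda$-weight, and in that weight
$\star_\lambda$ has a left adjoint $\CT_\lambda$, the \emph{constant term}.
The proof rests on three facts.
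\begin{enumerate}
\item If $E\neq0$, then $e_E$ has a maximum.
  If it is attained on $\X_\lambda$, then it equals $|\lambda|^2$,
  and $\lambda$ lies in a discrete set independent of $E$
  (Lemma~\ref{lem-max}).
\item If $e_E\leq|\lambda|^2$, then $\CT_\lambda E\in\W_\lambda$
  (Proposition~\ref{prop-ct}).
  This is the first derivative test at the maximum.
\item If $F\in\W_\lambda$, then $e_{\star_\lambda F}\leq|\lambda|^2$,
  with strict inequality away from $\X_\lambda$
  (Proposition~\ref{prop-ind}).
  This comes from completing a square.
\end{enumerate}
Semiorthogonality follows from (iii), and full faithfulness from its case of equality.
For generation, we choose $\lambda$ as in (i) and replace $E$ by the fibre of
$E\to{\star}_\lambda\CT_\lambda E$.
This removes $\X_\lambda$ from the locus where the maximum is attained,
and after finitely many steps nothing is left.
\end{para}

\begin{para}
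We now describe the origin of these ideas and the closest earlier work.

The argument imitates the theory of instability, with complexes in the role of points.
Fact~(i) is modelled on the optimal cocharacter of Kempf \cite{Kempf},
and fact~(ii) on the result of Kirwan \cite{Kirwan} and Ness \cite{Ness}
that the limit point is semistable for a shifted linearization.
Removing extreme weights one at a time is the method of
Halpern-Leistner \cite{HLgit} and Ballard, Favero and Katzarkov \cite{BFK}.
Using parabolic induction to move weights towards a polytope is due to
\v{S}penko and Van den Bergh \cite{SVdB}; see also \cite{HLS}.
Ordering by $|\lambda|$ is the idea of \cite{BPT}.
In the last three works, the cocharacter is attached to a generating vector bundle
on a linear quotient.
Here it is attached to an arbitrary coherent complex.
No generators are then needed, so singular and non-affine stacks
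require no separate treatment.

Among the auxiliary steps, Lemma~\ref{lem-bb} is the local cohomology estimate
of Teleman \cite{Teleman}.
Constructing the adjoints by weightwise coherence and duality follows
Toda \cite[\S6]{TodaTheta}.
The proof of Lemma~\ref{lem-test}, and the use of duality for admissibility,
follow \cite{BPT}.
All of these steps are proved below.
Functoriality of window conditions, which is related to (iii),
is studied in \cite{PT,TodaLimit}.
Bertoloni Meli and Koshikawa \cite{BMK} obtain finer decompositions
for stacks of $L$-parameters, building in part on \cite{BPT}.
\end{para}

\begin{para}
In \S\ref{sec-statement} we state the theorem and illustrate the method.
In \S\ref{sec-local} we compute fibres of Hall induction and of its adjoint in a chart.
In \S\ref{sec-global} we deduce (i)--(iii) and prove the theorem.
\end{para}

\subsection*{Notations and conventions}

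\begin{itemize}
\item Stacks are derived, quasi-separated and locally of finite presentation over $\bC$,
  and points are $\bC$-points.
  Reductive groups may be disconnected.
  Categories are dg-categories, functors are derived,
  and $\Coh$ consists of complexes with bounded coherent cohomology.
\item The cocharacter lattice of a torus $S$ is $\Lambda_S$.
  For a virtual representation $R$ of $S$ and $\mu\in\Lambda_S\otimes\mathbb{R}$,
  we write $\Pos_\mu R$ and $\Neg_\mu R$ for the sums, with multiplicities,
  of the positive and of the negative $\mu$-weights of $R$.
  For a complex $K$ of representations, $\low_\mu K$ is the lowest $\mu$-weight
  in its cohomology, and $\low_\mu0=+\infty$.
\item By \emph{graded Nakayama} we mean the following fact, or its mirror image.
  If $A$ is a non-negatively graded ring and $M$ is a complex of graded modules
  with weights bounded below, then $M$ and $M\otimes_AA_0$ have the same lowest weight,
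  and $M\to M\otimes_AA_0$ is an isomorphism in that weight.
\end{itemize}

\section{The decomposition}
\label{sec-statement}

\subsection{The statement}

We recall the definitions from \cite{BHIK,BPT} that enter the theorem.

\begin{para}[Graded points]
An \emph{integral graded point} of $\X$ is a map $*/\Gm\to\X$,
that is, a point with a cocharacter of its stabilizer.
Multiplying cocharacters by a positive integer is an open and closed immersion of
$\mathrm{Map}(*/\Gm,\X)$ into itself.
Inverting these maps gives the stack of \emph{graded points},
in which cocharacters are rational.
Its set of connected components is $\CL$.
We write $\X_\lambda$ for the component labelled by $\lambda$,
and say that its points have \emph{type} $\lambda$.
The graded points with trivial cocharacter form a union of components isomorphic to $\X$.

A map $*/S\to\X$, with $S$ a torus, gives a \emph{face} $\Lambda_S\otimes\bQ\to\CL$.
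A function $\delta\colon\CL\to\bQ$ is \emph{linear} if it is linear on every face.
A \emph{quadratic norm} is a function $q\colon\CL\to\bQ$ which is a positive-definite
quadratic form on every face that does not factor through one of lower dimension.
This applies to the face of any subtorus of a stabilizer,
as a non-trivial cocharacter never has the type of a trivial one.
We write $|\mu|^2=q(\mu)$, and $q(-,-)$ for the bilinear form on a face.
\end{para}

\begin{para}[Hall induction]
Let $\X_\lambda^+$ be the component of $\mathrm{Map}(\mathbb{A}^1/\Gm,\X)$
lying over $\X_\lambda$, after clearing denominators in $\lambda$.
Restriction to $0$ and to $1$ gives maps
$\gr\colon\X_\lambda^+\to\X_\lambda$ and $\ev\colon\X_\lambda^+\to\X$.
Under the hypotheses of Theorem~\ref{thm-main}, the first is quasi-smooth
and the second is proper (see \S\ref{para-hall-chart}), and we set
\[
  {\star}_\lambda=\ev_*\,\gr^*\colon\Coh(\X_\lambda)\longrightarrow\Coh(\X).
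\]
\end{para}

\begin{para}[Quasi-symmetry]
A virtual representation $T$ of a torus is \emph{quasi-symmetric}
if its weights on each line through the origin add up to zero.
This property is inherited by subtori.
For a reductive group, it refers to a maximal torus.
A stack with a good moduli space is quasi-symmetric
if the class of $\bT_\X|_x$ is so at each closed point $x$.

Let $\alpha,\mu$ be rational cocharacters of the torus, and split
$T=T_{<0}+T_0+T_{>0}$ by the sign of the $\alpha$-weight.
The signs of $\alpha$ and $\mu$ are constant on each open ray of weights,
and for quasi-symmetric $T$ opposite rays have opposite sums.
So $T_0$ is quasi-symmetric, and
\begin{equation}\label{eq-qs}
  \Pos_\mu T_{<0}=-\Neg_\mu T_{>0},\qquad
  \Neg_\mu T_{<0}=-\Pos_\mu T_{>0}.
\end{equation}
\end{para}

\begin{para}[Window subcategories]
For a representation $R$ of $\Gm$, let $R[-1]=\Spec\Sym(R^\vee[1])$.
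A \emph{test} at an integral graded point $\mu$ is a quasi-smooth map
$\phi\colon R[-1]/\Gm\to\X$ extending $\mu$.
For $E\in\Coh(\X)$, let $E_\phi$ be the pushforward of $\phi^*E$ to $*/\Gm$.
Given a linear function $\delta$, an object $E$ belongs to $\W_\X(\delta)$ if,
for all $\mu$ and all tests $\phi$, the weights of $E_\phi$ lie in
\begin{equation}\label{eq-window}
  \delta(\mu)+\Bigl[\,\tfrac12\Neg_\mu(\bT_\X+2R^\vee),\
  \tfrac12\Pos_\mu(\bT_\X+2R^\vee)\,\Bigr].
\end{equation}
Let $v_\lambda$ be the linear function on graded points of $\X_\lambda$
given by half the weight of $\det(\bT_\X|_{\X_\lambda})^{\lambda>0}$.
Given a quadratic norm $q$, put
\[
  \delta_\lambda(\mu)=\delta(\mu)-v_\lambda(\mu)-q(\lambda,\mu),
  \qquad \W_\lambda=\W_{\X_\lambda}(\delta_\lambda).
\]
A graded point $\mu$ of $\X_\lambda$ is a point of $\X$ with two commuting cocharacters,
and $q(\lambda,\mu)$ is their pairing.
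\end{para}

\begin{theorem}[Bu--P\u{a}durariu--Toda]\label{thm-main}
Let $\X$ be a quasi-compact, quasi-smooth derived algebraic stack
whose classical truncation has affine stabilizers and separated diagonal.
Suppose that $\X$ has a good moduli space $X$ and is quasi-symmetric.
Fix a quadratic norm $q$ and a linear function $\delta$. Then:
\begin{enumerate}
\item Each functor ${\star}_\lambda\colon\W_\lambda\to\Coh(\X)$ is fully faithful.
\item For $\lambda\neq\lambda'$, we have
  $\mathrm{Hom}({\star}_\lambda\W_\lambda,{\star}_{\lambda'}\W_{\lambda'})=0$,
  unless $\lambda,\lambda'$ lie in a common face and $|\lambda|>|\lambda'|$.
\item The subcategories ${\star}_\lambda\W_\lambda$ generate $\Coh(\X)$
  under shifts and cones.
\item Each ${\star}_\lambda\W_\lambda$ is admissible and $\Perf(X)$-linear.
\end{enumerate}
Thus $\Coh(\X)=\langle\,{\star}_\lambda\W_\lambda\mid\lambda\in\CL\,\rangle$
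is a semiorthogonal decomposition for every total order which puts $\lambda$
to the right of $\lambda'$ whenever they lie in a common face and $|\lambda|<|\lambda'|$.
\end{theorem}

The proof is completed in \S\ref{subsec-proof}.

\subsection{Examples}

In both examples, rational cocharacters are rational numbers and $q(\mu)=\mu^2$.

\begin{example}
Let $\X=(\bC(1)^n\oplus\bC(-1)^n)/\Gm$ and $E=\cO(a)$.
Then $m_E(\mu)=(\delta-a)\mu-n|\mu|/2$, and the maximum of $e_E$ is the squared distance
from $a$ to $[\delta-n/2,\delta+n/2]$.
If $a<\delta-n/2$, it is attained at $\lambda=\delta-n/2-a$.
The map $E\to{\star}_\lambda\CT_\lambda E$ is restriction to $\bC(1)^n$.
Its fibre is built from $\cO(a+1),\dots,\cO(a+n)$,
all of which are closer to the window.
\end{example}

\begin{example}
Let $\X=*/\mathrm{SL}_2$, and let $E$ be irreducible of highest weight $w$.
Then $m_E(\mu)=(w+1)|\mu|$, and the maximum of $e_E$ is at $\lambda=w+1$.
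The constant term is the lowest weight line of $E$,
and $E\to{\star}_\lambda\CT_\lambda E$ is the Borel--Weil isomorphism.
\end{example}

\section{The local computations}
\label{sec-local}

From now on, $\X$, $X$, $q$ and $\delta$ are as in Theorem~\ref{thm-main}.

\subsection{Charts}

\begin{para}[The setting]\label{para-chart}
Suppose we are given a reductive group $G$, representations $N$ and $V$ such that
\[
  T=N-V-\fg
\]
is quasi-symmetric, an equivariant polynomial map $s\colon N\to V$,
and an \'etale $\cO(N)^G$-algebra $B$.
Put $U=N\times_{N\git G}\Spec B$, and let $j\colon Z\to U$ be the derived zero locus of $s$.
We call $Z/G$ a \emph{local model}.
Its tangent complex at any point $z$ has class $T|_{G_z}$.
A \emph{chart} is an \'etale map $X'\to X$, with $X'$ affine,
together with an identification of $\X\times_XX'$ with a local model.

The \emph{fibre} of $E\in\Coh(Z/G)$ at $z\in Z$ will always mean
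\[
  E_z=(j_*E)|_z\in\Perf(*/G_z).
\]
It is exact in $E$, and $E=0$ if all of its fibres vanish.
Since $j^!\cO_U$ is a shift of $\cO_Z\otimes\det V$, the functor
$\bD=\mathcal{H}om(-,\cO)$ is an anti-involution of $\Coh(Z/G)$, and up to a shift,
\begin{equation}\label{eq-dual}
  (\bD E)_z\simeq(E_z)^\vee\otimes\det V^\vee .
\end{equation}
\end{para}

\begin{lemma}\label{lem-charts}
Finitely many charts cover $X$.
An affine derived scheme \'etale over a chart is again a chart,
obtained by replacing $B$ with an \'etale $B$-algebra.
\end{lemma}

\begin{proof}
This is standard; compare \cite[Lemma~4.2.6]{HLderived}.
We use the \'etale slice theorem in the following form.
If $x\in\X$ is a closed point with stabilizer $G$, then its image in $X$ has an affine
\'etale neighbourhood over which $\X$ becomes $Z/G$, where $Z$ is an affine derived scheme
with a fixed point $z$ over $x$.
See \cite[Theorem~4.12]{AHRluna}, and \cite{AHPS} for derived stacks.
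These sources assume that $\X\to X$ has affine diagonal,
which by \cite{AHRetale} follows from our hypotheses on the stabilizers and the diagonal.

Embed $Z$ equivariantly as a closed subscheme of a representation $N$, with $z\mapsto0$.
As $Z$ is quasi-smooth, $\mathbb{L}_{Z/N}[-1]$ is a vector bundle.
Let $V^\vee$ be its fibre at $z$, and let $I$ be the fibre of $\cO(N)\to\cO(Z)$.
The surjection $\mathrm{H}^0(I)\to V^\vee$ has an equivariant section.
This defines $s\colon N\to V$ and a closed immersion $Z\to s^{-1}(0)$
whose cotangent complex vanishes at $z$.
It is therefore an isomorphism away from a closed invariant subset of $N$ not containing $0$.
Choose an invariant function $f$ vanishing on that subset with $f(0)\neq0$,
and take $B=\cO(N)^G[1/f]$.
The class $T$ is that of $\bT_\X|_x$, so it is quasi-symmetric.

For the second claim, note that a chart $X'=Z\git G$ is closed in $\Spec B$,
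and that \'etale algebras lift along surjections of rings \cite[Tag~04D1]{Stacks}.
\end{proof}

\begin{para}[Fixed and attracting loci]
Let $\alpha$ be a rational cocharacter of $G$,
with centralizer $L$ and attracting subgroup $P$.
Then $G/P$ is smooth and projective, whether or not $G$ is connected.
Subscripts such as $0$, $>0$, $\geq0$ on representations refer to $\alpha$-weights.
Let $U_0$ and $U_{\geq0}$ be the preimages of $N_0$ and $N_{\geq0}$ in $U$.
Invariant functions on $N_{\geq0}$ come from $N_0$, so $U_{\geq0}=U_0\times N_{>0}$.
Let $Z_0$ and $Z_{\geq0}$ be the derived zero loci of
$s\colon U_0\to V_0$ and $s\colon U_{\geq0}\to V_{\geq0}$.
We obtain
\begin{equation}\label{eq-corr}
  Z_0/L\xleftarrow{\ \gr\ }Z_{\geq0}/P\xrightarrow{\ \ev\ }Z/G,
  \qquad {\star}_\alpha=\ev_*\,\gr^*,
\end{equation}
with $\gr$ quasi-smooth and $\ev$ proper.
The stack $Z_0/L$ is a local model, with data $N_0$, $V_0$, $T_0$,
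and fibres on it are taken in this model.

The stacks of graded and filtered points of $Z/G$ are the disjoint unions of the
$Z_0/L$ and of the $Z_{\geq0}/P$ over conjugacy classes of $\alpha$.
This is \cite[Theorem~1.4.8]{HLinstability} for $U/G$, $V/G$ and $*/G$,
and it passes to their fibre product $Z/G$.
Forming these stacks commutes with base change along $X'\to X$,
because maps from $*/\Gm$ or $\mathbb{A}^1/\Gm$ to an algebraic space
are constant, also in families.
In particular, each graded point of $\X$ is represented in a chart by a pair $(z,\mu)$,
with $\mu$ a rational cocharacter of $G_z$.
\end{para}

\begin{para}[Finitely many faces]\label{para-faces}
Fix a finite cover by charts, and a maximal torus $H\subset G$ in each.
Only finitely many subtori $S$ occur as the unit component of a stabilizer $H_z$,
since $H_z$ is an intersection of kernels of weights of $N$.
Consider the finitely many pairs $(S,C)$, with $C$ a connected component of $Z^S$.
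Each graded point of these charts is conjugate to some $(z,\mu)$ with $z\in C$ and
$\mu\in\Lambda_S\otimes\bQ$, for one of the pairs.
The type of $(z,\mu)$ does not depend on $z\in C$.
So each pair determines a linear form $\delta$ and a positive-definite form $q$
on $\Lambda_S\otimes\bQ$.
\end{para}

\begin{para}[Hall induction in a chart]\label{para-hall-chart}
The base change of $\X_\lambda$ to a chart is a disjoint union of
open and closed substacks of the $Z_0/L$.
Only finitely many classes $\alpha$ occur.
Indeed, we may scale $\lambda$ to be integral and include the chart in the cover above,
and each $\Lambda_S$ has finitely many points of norm $|\lambda|$.
Hence $\ev\colon\X_\lambda^+\to\X$ is proper, and in the chart we have a finite sum
\begin{equation}\label{eq-sum}
  {\star}_\lambda F=\bigoplus_\alpha{\star}_\alpha F_\alpha ,
\end{equation}
where $F_\alpha\in\Coh(Z_0/L)$ equals $F$ on the locus of type $\lambda$
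and is zero elsewhere.
\end{para}

\subsection{Fibres of Hall induction}

\begin{lemma}\label{lem-bb}
Let $\Gm$ act on a smooth projective scheme $Y$,
and let $K$ be an equivariant perfect complex. Then
\[
  \low\Gamma(Y,K)\ \geq\ \min_{y\in Y^{\Gm}}\bigl(\low K|_y+\Pos\mathrm{T}_yY\bigr).
\]
\end{lemma}

\begin{proof}
For a component $C$ of $Y^{\Gm}$, let $Y_C$ be the set of points whose limit
as $t\to\infty$ lies in $C$.
By \cite{BB}, the $Y_C$ are the successive differences in a filtration of $Y$
by closed subsets, and $Y_C\to C$ is a bundle of affine spaces
whose tangent weights are the negative weights of $\mathrm{T}Y|_C$.
The normal bundle $\mathcal{N}$ of $Y_C$ thus restricts on $C$
to the positive part of $\mathrm{T}Y|_C$.

Now $\Gamma(Y,K)$ is an iterated extension of the local cohomologies of $K$ along the $Y_C$.
Filtering by the order of the pole gives each of these an exhaustive filtration
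by shifts of
\[
  \Gamma(Y_C,\ K\otimes\det\mathcal{N}\otimes\Sym^k\mathcal{N}),\qquad k\geq0 .
\]
Functions on the fibres of $Y_C\to C$ have non-negative weights.
By graded Nakayama, applied locally on $C$, all weights of these terms are at least
$\min_{y\in C}(\low K|_y+\Pos\mathrm{T}_yY)$.
\end{proof}

\begin{para}[Fixed flags]
Let $F\in\Coh(Z_0/L)$, and let $(z,\mu)$ be a graded point of $Z/G$.
If $y=gP\in G/P$ is fixed by $\mu$, then $\mu$ lies in a maximal torus of $gPg^{-1}$.
As maximal tori are conjugate, we can choose $g$ so that
$\alpha_y=g\alpha g^{-1}$ commutes with $\mu$.
The element $g$ identifies the correspondences \eqref{eq-corr} for $\alpha$ and $\alpha_y$,
and we use it to regard $F$ as a complex on the fixed locus of $\alpha_y$.

Call $y$ \emph{relevant} if $z_y=\lim_{t\to0}\alpha_y(t)z$ exists and $F_{z_y}\neq0$.
In that case put
\[
  b(y)=\low_\mu F_{z_y}-\Pos_\mu V_{>0}-\Pos_\mu N_{<0}+\Pos_\mu\fg_{<0},
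\]
where the subscripts refer to $\alpha_y$.
\end{para}

\begin{proposition}\label{prop-local-ind}
In this situation, the following hold.
\begin{enumerate}
\item If $({\star}_\alpha F)_z\neq0$, then
  $\low_\mu({\star}_\alpha F)_z\geq b(y)$ for some relevant $y$.
\item Suppose that $\mu=\alpha$, that $F$ has $\alpha$-weight $n$, and that
  $b(y)>n-\Pos_\alpha V$ for all relevant $y$ other than the base point $o\in G/P$.
  Then the weight $n$ part of $({\star}_\alpha F)_z\otimes\det V_{>0}$ is a shift of $F_z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Push $\gr^*F$ forward along the closed immersion
$Z_{\geq0}/P\to U/P=(U\times G/P)/G$, and restrict it to $\{z\}\times G/P$.
The result is a $G_z$-equivariant perfect complex $K$, and by base change
$({\star}_\alpha F)_z=\Gamma(G/P,K)$.

We compute $K|_y$ at a $\mu$-fixed point.
Replacing $\alpha$ by $\alpha_y$, we may assume $y=o$.
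If $z\notin U_{\geq0}$, then $K|_y=0$.
Otherwise, the fibre of $Z_{\geq0}\to U_{\geq0}$ at $z$ is $V_{\geq0}[-1]$,
the fibre of $Z_0\to U_0$ at $z_y$ is $V_0[-1]$, and $\gr$ induces the projection between them.
So $\gr^*F$, viewed as a complex on $U_{\geq0}$, restricts at $z$ to
$F_{z_y}\otimes\Sym(V_{>0}^\vee[1])$.
The normal space of $U_{\geq0}$ in $U$ is $N_{<0}$.
Hence $K|_y$ has a finite $\mu$-equivariant filtration with associated graded
\begin{equation}\label{eq-flag-fibre}
  F_{z_y}\otimes\Sym(V_{>0}^\vee[1])\otimes\Sym(N_{<0}^\vee[1]).
\end{equation}
Here and below, duals are taken after passing to the indicated weights.
We have $\low_\mu\Sym(R^\vee[1])=-\Pos_\mu R$ for any $R$,
and $\mathrm{T}_y(G/P)=\fg_{<0}$.
So (i) follows from Lemma~\ref{lem-bb}, applied to an integral multiple of $\mu$.

For (ii), let $\mathcal{I}$ be the ideal sheaf of $o$.
Its derived restriction to $o$ has cohomology $\bigwedge^k\fg_{<0}^\vee$ for $k\geq1$,
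with strictly positive weights.
By \eqref{eq-flag-fibre}, the weights of $K|_o$ are at least $n-\Pos_\alpha V$,
and its part of that weight is a shift of $F_z\otimes\det V_{>0}^\vee$.
Lemma~\ref{lem-bb} and the hypothesis now show that all weights of
$\Gamma(G/P,K\otimes\mathcal{I})$ exceed $n-\Pos_\alpha V$.
So $\Gamma(G/P,K)\to K|_o$ is an isomorphism in weight $n-\Pos_\alpha V$.
\end{proof}

\subsection{Fibres of the constant term}

For $n\in\bQ$, let $\Coh(Z_0/L)_n$ be the direct summand of $\Coh(Z_0/L)$
on which the central cocharacter $\alpha$ has weight $n$.

\begin{proposition}\label{prop-local-ct}
The functor ${\star}_\alpha\colon\Coh(Z_0/L)_n\to\Coh(Z/G)$ has a right adjoint
and a left adjoint $\CT_\alpha$, both commuting with \'etale base change in $B$.
If $z\in Z_0$ and all $\alpha$-weights of $E_z\otimes\det V_{>0}$ are at least $n$,
then up to a shift,
\[
  (\CT_\alpha E)_z\simeq(E_z\otimes\det V_{>0})_n
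\]
as complexes of $L_z$-representations.
\end{proposition}

\begin{proof}
We omit cohomological shifts.

\emph{The right adjoint.}
On quasi-coherent complexes, it is ${\star}^!_nE=(\gr_*\ev^!E)_n$.
Put $Z'=Z\times_UU_{\geq0}$, and factor $\ev$ as
\[
  Z_{\geq0}/P\xrightarrow{\ i\ }Z'/P\xrightarrow{\ p\ }Z/G .
\]
We describe $p^!$, $i^!$ and $\gr_*$ in turn.
\begin{itemize}
\item The map $p$ is a base change of $U_{\geq0}/P\to U/G$,
  which is a regular immersion followed by a $G/P$-bundle.
  So $M=p^!E$ equals $p^*E\otimes\omega$, where
  $\omega=\det N_{<0}\otimes\det\fg_{<0}^\vee$.
  As a complex on $U_{\geq0}$, it is the perfect complex
  $(j_*E)|_{U_{\geq0}}\otimes\omega$.
\item Since $s$ maps $U_{\geq0}$ into $V_{\geq0}$, there is an $L$-equivariant splitting
  $Z'=Z_{\geq0}\times V_{<0}[-1]$.
  So $i^!M=\mathrm{Hom}_A(\bC,M)$, with $A=\Sym(V_{<0}^\vee[1])$.
  The standard free resolution of $\bC$ over this exterior algebra gives $i^!M$
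  a complete $L$-equivariant filtration with pieces $M\otimes\Sym^aV_{<0}$, for $a\geq0$.
\item The functor $\gr_*$ restricts scalars to $\cO(Z_0)$ and takes derived invariants
  under the unipotent radical of $P$.
  The Chevalley--Eilenberg complex gives it a finite filtration with pieces
  $(-)\otimes\bigwedge^b\fg_{>0}^\vee$.
\end{itemize}
Thus ${\star}^!_nE$, as an $L$-equivariant complex on $U_0$,
has a complete filtration with pieces
\begin{equation}\label{eq-pieces}
  \Bigl(M\otimes\Sym^aV_{<0}\otimes{\textstyle\bigwedge^b}\fg_{>0}^\vee\Bigr)_n,
  \qquad a,b\geq0 .
\end{equation}
The complex $M$ is perfect over $\cO(U_0)\otimes\Sym N_{>0}^\vee$,
and all weights of $N_{>0}^\vee$, $V_{<0}$ and $\fg_{>0}^\vee$ are negative.
It follows that each piece is coherent on $U_0$, and that only finitely many are non-zero.
So ${\star}^!_n$ preserves coherence.
It commutes with \'etale base change in $B$, because each piece does.

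Suppose that $E_z\otimes\omega$ has weights at most $n$.
By graded Nakayama, the same holds for the sections of $M$ over $\{z\}\times N_{>0}$,
and the parts of weight $n$ agree.
Only $a=b=0$ then contributes to the fibre of \eqref{eq-pieces} at $z$, and
\begin{equation}\label{eq-right}
  ({\star}^!_nE)_z\simeq(E_z\otimes\omega)_n .
\end{equation}

\emph{The left adjoint.}
We have $\ev^!\cO=\cO\otimes\chi$, where $\chi=\omega\otimes\det V_{<0}^\vee$.
This is a character of $P$, so it comes from $L$.
Pullback along the quasi-smooth map $\gr$ commutes with $\bD$, so Grothendieck duality
for $\ev$ gives $\bD\,{\star}_\alpha F\simeq{\star}_\alpha(\bD F\otimes\chi)$.
Hence
\[
  \CT_\alpha E=\chi\otimes\bD\,{\star}^!_{n'}\,\bD E,\qquad n'=\chi(\alpha)-n,
\]
is a left adjoint, and it too commutes with \'etale base change.
By \eqref{eq-dual},
\[
  (\bD E)_z\otimes\omega\simeq
  (E_z\otimes\det V_{>0})^\vee\otimes\det V_0^\vee\otimes\chi ,
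\]
which under our hypothesis has weights at most $n'$.
Applying \eqref{eq-right}, and then \eqref{eq-dual} on $Z_0/L$, gives the stated formula.
\end{proof}

\section{The global argument}
\label{sec-global}

\subsection{The excess of a complex}

\begin{lemma}\label{lem-test}
For $E\in\Coh(\X)$ and a test $\phi\colon R[-1]/\Gm\to\X$ at $\mu$,
the number $\Pos_\mu R+\low_\mu E_\phi$ does not depend on the test.
This holds for any quasi-smooth stack.
\end{lemma}

\begin{proof}
The stack $R[-1]/\Gm$ is obtained from $*/\Gm$ by successive square-zero extensions
by $(\bigwedge^kR^\vee)[k]$, for $k\geq1$, of which the first is split.
The complex $\mu^*\bT_\X$ has no cohomology above degree $1$.
So extensions of $\mu$ to $R[-1]/\Gm$ are classified up to homotopy by equivariant linear maps
$R\to R_{\min}=\mathrm{H}^1(\mu^*\bT_\X)$, and the tests correspond to the surjective maps.
Let $\phi_{\min}$ be the test given by the identity of $R_{\min}$.
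Any test $\phi$ factors through $\phi_{\min}$ by a surjection, with kernel $R'$ say.
Then $E_\phi\simeq E_{\phi_{\min}}\otimes\Sym(R'^\vee[1])$,
so $\low_\mu E_\phi=\low_\mu E_{\phi_{\min}}-\Pos_\mu R'$.
\end{proof}

\begin{para}[The excess]
The \emph{excess} $m_E(\mu)\in\bQ\cup\{-\infty\}$ is the lower endpoint of
\eqref{eq-window} minus $\low_\mu E_\phi$.
By Lemma~\ref{lem-test}, it does not depend on $\phi$.
In a chart, the base change of $(z,\mu)\colon{*}/\Gm\to U/G$ to $Z/G$ is a test,
with $R=V$ and $E_\phi=E_z$. Therefore
\begin{equation}\label{eq-excess}
  m_E(z,\mu)=\delta(\mu)+\tfrac12\Neg_\mu T-\Pos_\mu V-\low_\mu E_z .
\end{equation}
This is positively homogeneous in $\mu$, so $m_E$ extends to all graded points.
The upper bound in \eqref{eq-window} for $\mu$ is the lower bound for $-\mu$.
Hence $E\in\W_\X(\delta)$ if and only if $m_E\leq0$. We put
\[
  e_E(\mu)=2\,m_E(\mu)-|\mu|^2 .
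\]
For an exact triangle $E'\to E\to E''$, we have $e_{E'}\leq\max(e_E,e_{E''})$.

For $F\in\Coh(\X_\lambda)$, the excess $m_F$ is always taken with respect to $\delta_\lambda$.
It is given by \eqref{eq-excess} with $\delta_\lambda,T_0,V_0$ in place of $\delta,T,V$.
\end{para}

\begin{lemma}\label{lem-max}
There is a subset $\Delta\subset\CL$, with only finitely many elements below any given norm,
which has the following property.
For every $E\neq0$, the function $e_E$ attains a maximum $e(E)$.
If it is attained at a point of type $\lambda$,
then $\lambda\in\Delta$ and $e(E)=|\lambda|^2$.
\end{lemma}

\begin{proof}
Let $(S,C)$ be one of the pairs of \S\ref{para-faces}.
The weights of $N$, $V$ and $\fg$ cut $\Lambda_S\otimes\mathbb{R}$ into finitely many
relatively open rational cones $\sigma$.
On each of them, $\psi(\mu)=\delta(\mu)+\frac12\Neg_\mu T-\Pos_\mu V$
agrees with a rational linear form $\psi_\sigma$.
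None of this depends on $E$.

Since $j_*E$ is perfect, only finitely many characters $\xi$ of $S$ occur in the fibres
$E_z$ with $z\in C$. For these $\xi$, put
\[
  f_\xi(\mu)=2\psi(\mu)-2\xi(\mu)-|\mu|^2 .
\]
Then $e_E(z,\mu)$ is the maximum of $f_\xi(\mu)$ over the $\xi$ occurring in $E_z$.
As $(S,C)$ and $\xi$ vary, we get finitely many continuous functions
which tend to $-\infty$ at infinity.
Let $c$ be the largest value that any of them takes.

Suppose $f_\xi(\mu)=c$, with $\mu\in\sigma$.
Differentiating along $\sigma$ gives
\[
  q(\mu,-)=\psi_\sigma-\xi\qquad\text{on the span of }\sigma .
\]
Evaluating at $\mu$ gives $c=|\mu|^2$.
Since $q$ is rational and definite and $\xi$ is integral, the equation also gives
$\mu\in\frac1d\Lambda_S$, for an integer $d>0$ independent of $\xi$ and $E$.
In particular $\mu$ is rational, so $c$ is the maximum of $e_E$.
Take $\Delta$ to be the union of the images of the finitely many lattices $\frac1d\Lambda_S$.
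\end{proof}

\subsection{Constant terms and Hall induction}

\begin{para}[The adjoints]\label{para-adjoints}
Let $n_\lambda=\delta(\lambda)-v_\lambda(\lambda)-|\lambda|^2$
be the value of $\delta_\lambda$ on the tautological cocharacter of $\X_\lambda$.
The window condition for this cocharacter and its inverse shows that
$\W_\lambda$ lies in $\Coh(\X_\lambda)_{n_\lambda}$, the part of weight $n_\lambda$.

The functor ${\star}_\lambda\colon\Coh(\X_\lambda)_{n_\lambda}\to\Coh(\X)$
has both adjoints, and they can be computed in charts.
Indeed, by Lemma~\ref{lem-charts} and \'etale descent, it is the limit of its base changes
to those affine \'etale $X'\to X$ which admit the structure of a chart.
By \eqref{eq-sum} and Proposition~\ref{prop-local-ct}, these base changes have adjoints
commuting with restriction, and such adjoints pass to the limit
\cite[Corollary~4.7.4.18]{HA}.
We denote the left adjoint by $\CT_\lambda$.

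At a graded point $(z,\alpha)$ of type $\lambda$, we have
$\frac12\Neg_\alpha T=-v_\lambda(\lambda)$ by \eqref{eq-qs}.
So \eqref{eq-excess} becomes
\begin{equation}\label{eq-lowest}
  e_E(z,\alpha)=|\lambda|^2+2\bigl(n_\lambda-\Pos_\alpha V-\low_\alpha E_z\bigr).
\end{equation}
Together with Proposition~\ref{prop-local-ct}, this shows that, up to a shift,
\begin{equation}\label{eq-ct-fibre}
  (\CT_\lambda E)_z\simeq(E_z\otimes\det V_{>0})_{n_\lambda}
  \qquad\text{whenever } e_E(z,\alpha)\leq|\lambda|^2 .
\end{equation}
\end{para}

\begin{proposition}\label{prop-ct}
Let $E\in\Coh(\X)$ and $\lambda\in\CL$.
\begin{enumerate}
\item Suppose that $e_E\leq|\lambda|^2$ at the graded points of type $\lambda$.
  Then $\CT_\lambda E=0$ if and only if the inequality is strict at all of them.
\item If $e_E\leq|\lambda|^2$ at all graded points, then $\CT_\lambda E\in\W_\lambda$.
\end{enumerate}
\end{proposition}

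\begin{proof}
Part (i) is immediate from \eqref{eq-lowest} and \eqref{eq-ct-fibre}.

For (ii), put $F=\CT_\lambda E$.
Represent a graded point of $\X_\lambda$ by a pair $(z,\alpha)$ of type $\lambda$
and a rational cocharacter $\mu$ of $G_z$ commuting with $\alpha$.
We must show $m_F(z,\mu)\leq0$, and may assume $F_z\neq0$.
Let $\nu=\alpha+\varepsilon\mu$, with $\varepsilon>0$ small and rational.
Then $\nu$ orders the finitely many weights involved first by $\alpha$, and then by $\mu$.
Using \eqref{eq-ct-fibre} for the first line and \eqref{eq-qs} for the third, we get
\begin{align*}
  \low_\nu E_z&=\low_\nu F_z-(\det V_{>0})(\nu),\\
  \Pos_\nu V&=\Pos_\nu V_0+(\det V_{>0})(\nu),\\
  \Neg_\nu T&=\Neg_\nu T_0-2v_\lambda(\nu).
\end{align*}
Hence $m_E(z,\nu)=m_F(z,\nu)+q(\alpha,\nu)$.
Also $m_F(z,\nu)=\varepsilon\,m_F(z,\mu)$, because $\alpha$ acts trivially on $T_0$ and $V_0$,
and with weight $\delta_\lambda(\alpha)$ on $F_z$. Therefore
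\[
  |\lambda|^2\ \geq\ e_E(z,\nu)=|\lambda|^2+2\varepsilon\,m_F(z,\mu)-\varepsilon^2|\mu|^2 .
\]
Letting $\varepsilon\to0$ gives $m_F(z,\mu)\leq0$.
\end{proof}

\begin{proposition}\label{prop-ind}
Let $F\in\W_\lambda$.
\begin{enumerate}
\item At a graded point of type $\lambda'$, we have $e_{\star_\lambda F}\leq|\lambda|^2$.
  The inequality is strict if $\lambda'\neq\lambda$, and the left side is $-\infty$
  if $\lambda$ and $\lambda'$ lie in no common face.
\item The object $\CT_\lambda\,{\star}_\lambda F$ lies in $\W_\lambda$,
  and each of its fibres has the same total dimension as the corresponding fibre of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(z,\mu)$ have type $\lambda'$, and apply Proposition~\ref{prop-local-ind}~(i)
to the summands of \eqref{eq-sum}.
Either $({\star}_\lambda F)_z=0$, or $e_{\star_\lambda F}(z,\mu)\leq c(y)$
for a relevant point $y$ of some summand, where
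\[
  c(y)=2\bigl(\delta(\mu)+\tfrac12\Neg_\mu T-\Pos_\mu V-b(y)\bigr)-|\mu|^2 .
\]

Let $y$ be any relevant point.
The pair $(z_y,\alpha_y)$ has type $\lambda$, since $F_\alpha$ vanishes off that locus.
The pair $(z_y,\mu)$ has type $\lambda'$, since the points $\alpha_y(t)z$ are fixed by $\mu$.
So the subtorus of $G_{z_y}$ generated by $\alpha_y$ and $\mu$ gives a face containing
$\lambda$ and $\lambda'$, on which $q$ is positive-definite.
Substitute the definitions of $b(y)$ and $m_F$, and use $T=N-V-\fg$.
The expression in brackets in $c(y)$ becomes
\[
  m_F(z_y,\mu)+q(\alpha_y,\mu)
  +\Bigl(v_\lambda(\mu)+\tfrac12\Neg_\mu T_{>0}+\tfrac12\Neg_\mu T_{<0}+\Pos_\mu T_{<0}\Bigr).
\]
The last term is zero by \eqref{eq-qs}, as
$2v_\lambda(\mu)=\Pos_\mu T_{>0}+\Neg_\mu T_{>0}$.
Completing the square,
\[
  c(y)=2\,m_F(z_y,\mu)+|\lambda|^2-|\alpha_y-\mu|^2\ \leq\ |\lambda|^2-|\alpha_y-\mu|^2 .
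\]
So $c(y)\leq|\lambda|^2$, and equality forces $\alpha_y=\mu$, hence $\lambda'=\lambda$.
This proves (i).

For (ii), the first claim follows from (i) and Proposition~\ref{prop-ct}~(ii).
Let $(z,\mu)$ have type $\lambda$, and choose $\mu$ to represent its conjugacy class
in \eqref{eq-sum}.
Then $\alpha_y=\mu$ can only hold at the base point of the summand $\alpha=\mu$.
At all other relevant points, $c(y)<|\lambda|^2$.
As in \eqref{eq-lowest}, this says that $b(y)>n_\lambda-\Pos_\mu V$.
By Proposition~\ref{prop-local-ind}, the summand $\alpha=\mu$ contributes a shift of $F_z$ to
$(({\star}_\lambda F)_z\otimes\det V_{>0})_{n_\lambda}$,
and the other summands contribute nothing.
Now apply \eqref{eq-ct-fibre}.
\end{proof}

\subsection{Proof of the decomposition}
\label{subsec-proof}

We prove the four parts of Theorem~\ref{thm-main} in order.

\begin{para}[Full faithfulness]\label{para-ff}
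We use a variant of a familiar argument on adjunctions \cite[Lemma~A1.1.1]{Johnstone}.
By Proposition~\ref{prop-ind}~(ii), $\Phi=\CT_\lambda\,{\star}_\lambda$ is an exact endofunctor
of $\W_\lambda$ which preserves the total dimension of each fibre.
Let $\epsilon_F\colon\Phi F\to F$ be the counit.
By a triangle identity, ${\star}_\lambda(\epsilon_F)$ has a section,
and hence so does $\Phi(\epsilon_F)$.
The source and target of $\Phi(\epsilon_F)$ have fibres of equal finite dimension,
so it is an isomorphism.
Thus $\Phi$ kills the cone of $\epsilon_F$.
That cone lies in $\W_\lambda$, so its fibres vanish, and $\epsilon_F$ is an isomorphism.
\end{para}

\begin{para}[Semiorthogonality]
Let $F\in\W_\lambda$ and $F'\in\W_{\lambda'}$, with $\lambda\neq\lambda'$.
Suppose that $|\lambda|\leq|\lambda'|$, or that $\lambda$ and $\lambda'$ lie in no common face.
In both cases, Proposition~\ref{prop-ind}~(i) gives $e_{\star_\lambda F}<|\lambda'|^2$
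at all points of type $\lambda'$.
By Proposition~\ref{prop-ct}~(i), we have $\CT_{\lambda'}\,{\star}_\lambda F=0$,
and so $\mathrm{Hom}({\star}_\lambda F,{\star}_{\lambda'}F')=0$.
\end{para}

\begin{para}[Generation]\label{para-gen}
For $E\neq0$, let $\Delta(E)$ consist of those $\lambda\in\Delta$ such that
$|\lambda|^2<e(E)$, together with the types of the points where $e_E$ is maximal.
Put $\Delta(0)=\varnothing$.
These sets are finite by Lemma~\ref{lem-max}, and we induct on their size.

Let $E\neq0$, and let $e_E$ be maximal at a point of type $\lambda$,
so that $e(E)=|\lambda|^2$.
Then $F=\CT_\lambda E$ lies in $\W_\lambda$ by Proposition~\ref{prop-ct}~(ii).
Complete the unit to an exact triangle
\[
  E'\longrightarrow E\longrightarrow{\star}_\lambda F .
\]
By Proposition~\ref{prop-ind}~(i),
\[
  e_{E'}\leq\max(e_E,\,e_{\star_\lambda F})\leq|\lambda|^2 .
\]
By \S\ref{para-ff} and a triangle identity, $\CT_\lambda$ takes the unit to an isomorphism,
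so $\CT_\lambda E'=0$.

Suppose that $e_{E'}(\mu)=|\lambda|^2$.
Then $\mu$ does not have type $\lambda$, by Proposition~\ref{prop-ct}~(i).
Hence $e_{\star_\lambda F}(\mu)<|\lambda|^2$, which forces $e_E(\mu)=|\lambda|^2$.
It follows that $\Delta(E')\subset\Delta(E)\setminus\{\lambda\}$.
By induction $E'$ lies in the subcategory generated by the terms of the decomposition,
and therefore so does $E$.
\end{para}

\begin{para}[Admissibility and linearity]
The terms with $|\lambda|=0$, one for each connected component of $\X$,
add up to $\W_\X(\delta)$.
They can be placed furthest to the right, so $\W_\X(\delta)$ is right admissible,
for every $\delta$.
By \eqref{eq-dual}, \eqref{eq-excess} and the equality $\Neg_\mu T=\Neg_{-\mu}T$,
the excess of $\bD E$ at $\mu$ with respect to $-\delta$ equals $m_E(-\mu)$.
So the anti-involution $\bD$ of $\Coh(\X)$ exchanges $\W_\X(\delta)$ and $\W_\X(-\delta)$.
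Hence $\W_\X(\delta)$ is also left admissible.

This applies equally to $\X_\lambda$, which satisfies the hypotheses of the theorem.
Indeed, the charts show that $\X_\lambda$ is quasi-smooth and quasi-symmetric.
They also show that $\X_\lambda\to\X$ is affine, because each $G/L$ is affine.
So $\X_\lambda$ inherits the conditions on the classical truncation,
the quadratic norm, and a good moduli space (\cite[Lemma~4.14]{Alper} and \cite{AHPS}).
Thus the inclusion $\W_\lambda\subset\Coh(\X_\lambda)_{n_\lambda}$ has both adjoints.
Composing them with the adjoints of \S\ref{para-adjoints} shows that
${\star}_\lambda\W_\lambda$ is admissible.

Finally, let $Q\in\Perf(X)$ and $F\in\W_\lambda$.
On a chart, $Q$ is built from $\cO$ by shifts, cones and summands.
So every weight of $(F\otimes Q)_z$ is a weight of $F_z$, and $F\otimes Q\in\W_\lambda$.
The maps $\gr$ and $\ev$ lie over $X$, so
$({\star}_\lambda F)\otimes Q\simeq{\star}_\lambda(F\otimes Q)$ by the projection formula.
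Theorem~\ref{thm-main} is proved. \qed
\end{para}

\begin{remark}
The proof also identifies the steps of the decomposition as enlarged windows.
By Proposition~\ref{prop-ind}~(i) and \S\ref{para-gen}, for $a\geq0$ the terms with
$|\lambda|\leq a$ generate exactly the complexes with $e_E\leq a^2$.
By homogeneity of $m_E$, these are the complexes with $m_E(\mu)\leq a|\mu|$ for all $\mu$.
In other words, their weights lie in the interval \eqref{eq-window}
with each endpoint moved outwards by $a|\mu|$.
\end{remark}

\end{document}
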